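# A short proof of the stability of syzygy bundles in Picard rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar proved that syzygy bundles are stable on every smooth projective variety of dimension at least 2 and Picard rank 1 whose ample line bundles all have two independent sections. We give a short, self-contained proof, valid in every characteristic, that uses no information on the growth of Hilbert functions. A destabilizing subsheaf can be replaced by a kernel sheaf, two sections give two copies of that sheaf, and their sum is a larger destabilizing subsheaf. We also show that one section does not suffice, and we simplify Sarkar's unstable examples.

## 1. Introduction

Let $X$ be a smooth projective variety over an algebraically closed field $k$, with an ample divisor $H$. For a torsion-free coherent sheaf $E$, put $\deg E=c_1(E)\cdot H^{\dim X-1}$ and, if $E\neq0$, put $\mu(E)=\deg E/\operatorname{rk}E$. The sheaf $E$ is *stable* if $\mu(F)<\mu(E)$ for every subsheaf $F$ with $0<\operatorname{rk}F<\operatorname{rk}E$. The *syzygy bundle* of a nontrivial globally generated line bundle $L$ is
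$$M_L=\ker\big(H^0(L)\otimes\mathcal O_X\to L\big).$$

We prove the following theorem, which in characteristic 0 is the main theorem of Sarkar [S, Theorem A].

**Theorem 1.** *Let $X$ be a smooth projective variety of dimension $\ge2$ and Picard rank $1$. Suppose that $h^0(A)\ge2$ for every ample line bundle $A$ on $X$. Then $M_L$ is stable for every nontrivial globally generated line bundle $L$.*

### Previous results

Coandă [C] deduced the stability of syzygy bundles on projective space from Green's vanishing theorem [G, Theorem 3.a.1]. His method reduces stability to the inequalities
$$\frac{h^0(N)-1}{\deg N}<\frac{h^0(L)-1}{\deg L}\qquad\text{for line bundles $N$ with }0<\deg N<\deg L. \tag{$*$}$$
Ein, Lazarsfeld and Mustopa [ELM] applied this method when $\operatorname{Pic}X\cong\mathbb Z$ and $L$ is sufficiently ample. Rekuski [R] later treated sufficiently high powers of an ample line bundle in any Picard rank. Jiang and Ren [JR] proved $(*)$ in Picard rank 1 when $-K_X$ is nef and the Hilbert polynomial satisfies a positivity condition.

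Sarkar's proof, the only earlier proof of Theorem 1 that I know, also goes through $(*)$. It has four steps:

1. Construct a regular sequence on a graded module of sections.
2. Factor the Hilbert series to obtain a monotonicity statement, and analyse the case of equality.
3. Extend this statement to twists by numerically trivial line bundles.
4. Apply the reduction of [JR], which rests on Green's theorem.

### What is new

The proof below bypasses $(*)$, and with it these four steps. It keeps only a special case of Green's theorem, which we prove in a few lines. The argument gives a more general statement, with no assumption on the Picard rank, the dimension or the characteristic.

**Theorem 2.** *Let $L$ be a nontrivial globally generated line bundle on a polarized smooth projective variety, and suppose that $M_L$ is not stable. Among the subsheaves $F\subset M_L$ with $0<\operatorname{rk}F<\operatorname{rk}M_L$, choose one of largest slope and, subject to that, of largest rank. Then $A=L\otimes\det F$ has positive degree, and no two linearly independent sections of $A$ have a common zero.*

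Theorems 1 and 2 are proved completely in Section 2. The later sections are complements. Section 3 recovers Sarkar's application to complete intersections [S, Theorem B]. Section 4 shows that the hypothesis $h^0(A)\ge2$ cannot be weakened to $h^0(A)\ge1$, and gives simpler examples for [S, Theorem C].

The ingredients are classical. Kernel bundles of smaller line bundles appear as subsheaves of $M_L$ in Butler's work [B]. Devey, Hering, Jochemko and Süß [DHJS] use them to destabilize syzygy bundles on toric surfaces. Adding two subsheaves of maximal slope is the usual argument for the uniqueness of the maximal destabilizing subsheaf (see [HL, §1.3]). The new step is to apply that argument to two copies of the same kernel sheaf.

## 2. The proof

Write $V=H^0(L)$, $M=M_L$ and $m=\operatorname{rk}M=\dim V-1$. The fibre of $M$ at a point $x$ is the space of sections of $L$ vanishing at $x$. Since $L$ is nontrivial and has a nonzero section, $\deg M=-\deg L<0$.

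The following lemma, and the use of general points to prove it, are due to Green [G]; see also [C].

**Lemma.** *Let $F\subset M$ be a subsheaf of rank $r\ge1$, and let $N=(\det F)^{-1}$. Then $h^0(N)\ge r+1$. In particular, $\deg F\le0$.*

*Proof.* Let $U$ be a dense open set over which $F$ is a subbundle of $V\otimes\mathcal O_X$. For $x\in U$, the fibre $F(x)\subset V$ is an $r$-dimensional space of sections vanishing at $x$. Fix $x_0\in U$.

Suppose that $h^0(N)\le r$. Vanishing at a general point imposes one condition on any nonzero space of sections of a line bundle. So we can choose $x_1,\dots,x_r\in U$ such that no nonzero element of $F(x_0)$ or of $H^0(N)$ vanishes at all of them.

Evaluation at these points gives a linear map $V\to k^r$, and hence a map $\varphi\colon F\to\mathcal O_X^{\,r}$. Its determinant is a section of $N$. This section is nonzero, because $\varphi$ is injective on $F(x_0)$. It vanishes at $x_i$ for $1\le i\le r$, because the $i$-th component of $\varphi$ is zero on $F(x_i)$. This contradicts the choice of the points. ∎

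Degrees of subsheaves of $M$ are therefore nonpositive integers, so the choice of $F$ in Theorem 2 is possible.

*Proof of Theorem 2.* Put $r=\operatorname{rk}F$ and $\mu=\mu(F)\le0$. Since $M$ is not stable, $\mu\ge\mu(M)$. Hence
$$\deg A=\deg L+r\mu\ \ge\ (1-r/m)\deg L>0.$$
Subsheaves of $M$ of full rank have slope at most $\mu(M)$, so
$$\deg E\le\mu\operatorname{rk}E\qquad\text{for every subsheaf }E\subset M. \tag{1}$$
Suppose that $u,v\in H^0(A)$ are linearly independent and both vanish at a point $p$. We construct a subsheaf $G\subset M$ with $\mu(G)\ge\mu$ and $r<\operatorname{rk}G<m$, contradicting the choice of $F$.

**Construction.** Put
$$N=(\det F)^{-1},\qquad W=H^0(N),\qquad K=\ker(W\otimes\mathcal O_X\to N).$$
Since $A\otimes N=L$, multiplication by $u$ and by $v$ gives two injections $W\to V$. They carry $K$ isomorphically onto subsheaves $uK$ and $vK$ of $M$. Let
$$G=uK+vK\subset M.$$

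**Slope.** By the Lemma, $\operatorname{rk}K=\dim W-1\ge r$. The image of $W\otimes\mathcal O_X\to N$ has degree at most $\deg N$. As $\mu\le 0$, it follows that
$$\deg K\ \ge\ -\deg N=\mu r\ \ge\ \mu\operatorname{rk}K.$$
Applying (1) to $E=uK\cap vK$, we get
$$\deg G=2\deg K-\deg E\ \ge\ \mu\,(2\operatorname{rk}K-\operatorname{rk}E)=\mu\operatorname{rk}G.$$

**Rank.** Let $x$ be a general point, and let $W_x\subset W$ be the hyperplane of sections vanishing at $x$. The fibre of $G$ at $x$ is $uW_x+vW_x\subset V$. We claim that
$$uW_x\ \subsetneq\ uW_x+vW_x\ \subsetneq\ uW+vW\ \subsetneq\ V. \tag{2}$$

- If the first inclusion were an equality, multiplication by the rational function $v/u$ would be an endomorphism of $W_x\ne0$. An eigenvector $w$ would satisfy $(v-\lambda u)w=0$, giving $v=\lambda u$.
- The second inclusion is strict because all sections in $uW_x+vW_x$ vanish at the general point $x$, while some section in $uW$ does not.
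- The third is strict because all sections in $uW+vW$ vanish at $p$, while $L$ is globally generated.

Since $\dim uW_x\ge r$ and $\dim V=m+1$, the chain (2) gives $r<\operatorname{rk}G<m$. This is the required contradiction. ∎

*Proof of Theorem 1.* Suppose that $M_L$ is not stable, and let $A$ be as in Theorem 2. It has positive degree and $X$ has Picard rank 1, so $A$ is ample. By hypothesis it has two linearly independent sections. Their zero divisors are ample and $\dim X\ge2$, so they meet. This contradicts Theorem 2. ∎

## 3. Complete intersections

Sarkar's Theorem B follows by checking the hypothesis of Theorem 1 against known facts, much as in [S, §4]. Part (a) now holds in every characteristic.

**Corollary 3.** *Let $X$ be a smooth projective variety of dimension $\ge2$ and Picard rank $1$. Suppose that either*

*(a) $X$ is a complete intersection in projective space; or*

*(b) $\operatorname{char}k=0$, and $X$ is a well-formed weighted complete intersection that is neither an intersection with a linear cone nor of general type.*

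*Then $M_L$ is stable for every nontrivial globally generated line bundle $L$.*

*Proof.* (a) The group $\operatorname{Pic}X/\mathbb Z\mathcal O_X(1)$ is zero if $\dim X\ge3$ [SGA2, XII, Corollaire 3.7], and torsion-free if $\dim X=2$ [SGA7, XI, Théorème 1.8]. As the Picard rank is 1, the very ample bundle $\mathcal O_X(1)$ generates $\operatorname{Pic}X$. So Theorem 1 applies.

(b) By adjunction, $-K_X$ is ample or trivial. If $\dim X\ge3$, then $\mathcal O_X(1)$ generates $\operatorname{Pic}X$ and at least two weights equal 1 [PST, Proposition 2.3 and Corollary 5.3(i)]. There is no equation of degree 1, so $h^0(\mathcal O_X(1))\ge2$.

If $\dim X=2$, then $h^1(\mathcal O_X)=0$ [D, §3.4], so $\chi(\mathcal O_X)\ge1$. For $A$ ample, Kodaira vanishing and Riemann–Roch give
$$h^0(A)=\chi(\mathcal O_X)+\tfrac12A\cdot(A-K_X)>1.$$
In both cases Theorem 1 applies. ∎

## 4. Sharpness and unstable examples

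As in the construction in [S], we work over $\mathbb C$. When $\operatorname{Pic}X=\mathbb Z\mathcal O_X(1)$, we rescale degrees so that $\deg\mathcal O_X(1)=1$.

Let $L=\mathcal O_X(l)$ be globally generated and let $0<a<l$. Sarkar's Theorem C concerns the two conditions
$$h^0(L)<1+\frac la,\qquad H^0(\mathcal O_X(a))\otimes H^0(L)\to H^0(L(a))\ \text{ is not injective}. \tag{3}$$
The kernel of this multiplication map is $H^0(M_L(a))$. So, as he observes, (3) gives a subsheaf $\mathcal O_X(-a)\subset M_L$ of slope $-a>-l/(h^0(L)-1)=\mu(M_L)$. The substance of his theorem is that (3) occurs in every dimension $n\geq 2$. Part (ii) below reproves this.

**Theorem 4.** *For every $n\ge2$ there are smooth $n$-dimensional weighted complete intersections $X$ with $\operatorname{Pic}X=\mathbb Z\mathcal O_X(1)$ of each of the following kinds.*

*(i) We have $h^0(\mathcal O_X(1))=1$ and $h^0(\mathcal O_X(j))\ge2$ for all $j\ge2$. The bundle $L=\mathcal O_X(3)$ is globally generated, and $M_L$ is not semistable.*

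*(ii) The bundle $L=\mathcal O_X(4n-1)$ is globally generated and satisfies (3) with $a=2$. In particular, $M_L$ is not semistable.*

By (i), the conclusion of Theorem 1 can fail when just one ample line bundle has only one independent section.

We follow Sarkar in cutting down a weighted projective space, but use simpler weights. Destabilizing by the kernel sheaf of $\mathcal O_X(2)$ also occurs in a threefold example of J. Liu, reported at the end of [S].

We use the following theorem of Ravindra and Srinivas [RS1, RS2]. *Let $Y$ be a normal complex projective variety, $B$ a very ample line bundle, and $Z\in|B|$ very general. The restriction map $\operatorname{Cl}Y\to\operatorname{Cl}Z$ is an isomorphism if $\dim Y\ge4$, or if $\dim Y=3$ and $\omega_Y\otimes B$ is globally generated.*

*Proof of Theorem 4.* Fix an integer $c\ge n$ and an odd integer $b\ge1$. Let
$$S=\mathbb C[x_1,\dots,x_c,\ y,\ z_1,\dots,z_n],\qquad \deg x_i=2,\quad\deg y=b,\quad\deg z_j=b+2.$$
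Then $\mathbb P=\operatorname{Proj}S$ has dimension $c+n$. Let $\Sigma\subset\mathbb P$ be the locus where two of the three groups of variables $x$, $y$, $z$ vanish. It has dimension $c-1$. The three weights are pairwise coprime, so outside $\Sigma$ the space $\mathbb P$ is smooth and $\mathcal O(1)$ is invertible. The space $\mathbb P$ is well formed, so $\operatorname{Cl}\mathbb P=\mathbb Z\mathcal O(1)$.

Cut $\mathbb P$ successively by $c$ very general hypersurfaces of sufficiently large and divisible degrees, and call the result $X$. It misses $\Sigma$. By Bertini's theorems, the intermediate intersections are normal varieties and $X$ is a smooth variety of dimension $n$. The theorem of Ravindra and Srinivas gives $\operatorname{Pic}X=\mathbb Z\mathcal O_X(1)$.

The homogeneous coordinate ring of $X$ is a complete intersection of dimension $n+1$. It therefore has depth at least 2, and equals $\bigoplus_jH^0(\mathcal O_X(j))$. The equations have large degree, so $H^0(\mathcal O_X(j))=S_j$ for $j\le b+2$.

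Put $L=\mathcal O_X(b+2)$. A monomial of odd degree involves $y$ or some $z_j$. Hence
$$H^0(L)=yS_2\oplus\langle z_1,\dots,z_n\rangle,$$
where $S_2$ has basis $x_1,\dots,x_c$, together with $y^2$ if $b=1$. The common zeros of the $yx_i$ and the $z_j$ lie in $\Sigma$, so $L$ is globally generated.

(i) Take $b=1$ and $c=2n+1$. Then $H^0(\mathcal O_X(1))=\mathbb Cy$. For $j\ge2$, the sections $y^{j-2}x_1$ and $y^{j-2}x_2$ of $\mathcal O_X(j)$ are independent.

The sheaf $K=\ker(S_2\otimes\mathcal O_X\to\mathcal O_X(2))$ has rank $2n+1$ and degree at least $-2$. The bundle $M_L$ has rank $3n+1$ and degree $-3$. So its subsheaf $yK$ satisfies
$$\mu(yK)\ \ge\ -\frac{2}{2n+1}\ >\ -\frac{3}{3n+1}=\mu(M_L).$$

(ii) Take $b=4n-3$ and $c=n$. Then $h^0(L)=2n<1+(4n-1)/2$. The nonzero tensor
$$x_1\otimes yx_2-x_2\otimes yx_1\in H^0(\mathcal O_X(2))\otimes H^0(L)$$
is killed by multiplication. Thus (3) holds with $a=2$. ∎

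## References

[B] D. C. Butler, *Normal generation of vector bundles over a curve*, J. Differential Geom. 39 (1994), 1–34.

[C] I. Coandă, *On the stability of syzygy bundles*, Internat. J. Math. 22 (2011), 515–534; arXiv:0909.4435.

[D] I. Dolgachev, *Weighted projective varieties*, in: Group Actions and Vector Fields, Lecture Notes in Math. 956, Springer, 1982, 34–71.

[DHJS] L. Devey, M. Hering, K. Jochemko, H. Süß, *On the instability of syzygy bundles on toric surfaces*, arXiv:2409.04666.

[ELM] L. Ein, R. Lazarsfeld, Y. Mustopa, *Stability of syzygy bundles on an algebraic surface*, Math. Res. Lett. 20 (2013), 73–80.

[G] M. Green, *Koszul cohomology and the geometry of projective varieties*, J. Differential Geom. 19 (1984), 125–171.

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[JR] C. Jiang, P. Ren, *Stability of syzygy bundles on varieties of Picard number one*, Int. Math. Res. Not. 2025, no. 8, rnaf098; arXiv:2412.00476.

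[PST] M. Pizzato, T. Sano, L. Tasin, *Effective nonvanishing for Fano weighted complete intersections*, Algebra Number Theory 11 (2017), 2369–2395.

[R] N. Rekuski, *Stability of kernel sheaves associated to rank one torsion-free sheaves*, Math. Z. 307 (2024), Paper No. 2.

[RS1] G. V. Ravindra, V. Srinivas, *The Grothendieck–Lefschetz theorem for normal projective varieties*, J. Algebraic Geom. 15 (2006), 563–590.

[RS2] G. V. Ravindra, V. Srinivas, *The Noether–Lefschetz theorem for the divisor class group*, J. Algebra 322 (2009), 3373–3391.

[S] S. Sarkar, *Stable and unstable syzygy bundles on certain Picard rank one varieties*, arXiv:2607.10585 (2026).

[SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.

[SGA7] P. Deligne, *Cohomologie des intersections complètes*, Exposé XI in SGA 7 II, Lecture Notes in Math. 340, Springer, 1973.
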